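\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Locality of alternate minimization in phase field fracture: the sharp interface limit}
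\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We let the internal length $\eps$ tend to zero in the planar phase field evolutions computed by alternate minimization, assuming neither a crack path nor global minimality. For the irreversible evolutions generated by the algorithm, which include viscous and vanishing viscosity evolutions, the damaged zones converge to compact sets of finite length. Every component of these sets is attached to the initial crack or to a strong corner singularity. In the absence of such defects the algorithm creates no crack, so it does not approximate Francfort--Marigo evolutions. We also prove that advancing a crack by a fixed distance takes more than $\eps^{-1+\gamma}$ iterations, for every $\gamma>0$. The main tool is a regularity estimate that is uniform in $\eps$, in the time step, and in the viscosity.
\end{abstract}

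\maketitle

\noindent{\small\textbf{MSC 2020:} 74R10, 35Q74, 49J45, 35B25.}

\section{Introduction}

Phase field models of brittle fracture go back to \cite{BFM}, where the energy of Francfort and Marigo \cite{FM} was replaced by a functional of Ambrosio--Tortorelli type,
\begin{equation}\label{AT}
\F_\eps(u,z):=\frac12\int_\Om W(z,e(u))\,dx+\frac12\int_\Om \eps|\nabla z|^2+\frac{(1-z)^2}{\eps}\,dx .
\end{equation}
Here $u$ is the displacement, $e(u)$ is the strain, and the phase field $z$ equals $1$ in the sound material and $0$ on the crack. The elastic density $W$ is degraded as $z$ decreases, $\eps$ is the internal length, and the toughness is normalized to one. Simulations do not compute global minimizers of \eqref{AT}. At each time step they minimize in $u$ and in $z$ in turn, under a constraint that prevents healing. This is the \emph{alternate minimization} algorithm \cite{B,BFM}.

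For fixed $\eps$, the time-continuous limit of the algorithm has been studied in several forms. In \cite{AN,KN} the phase field must decrease at every iteration, and in \cite{ABN,N19} a viscous term is added. Almi \cite{Al} imposed the constraint only with respect to the previous time step, together with a viscosity $\delta>0$. He obtained a viscous evolution as the time step vanishes and a balanced viscosity evolution as $\delta\to0$. The same constraint without viscosity is considered in \cite{MN}.

These results do not say which cracks are being computed, that is, what happens as $\eps\to0$. For evolutions of \emph{global} minimizers the answer is known: they converge to Francfort--Marigo evolutions, by Giacomini \cite{Gi} in antiplane shear and by Duong and Friedrich \cite{DF} in plane elasticity. The limit studied in \cite{BM} also rests on global incremental minimality. Without global minimality, we know only of results for a prescribed crack path \cite{N13} and of static results for critical points. The latter hold in dimension one \cite{FLS}, or assume the convergence of the energy or of its surface part \cite{BMR,BRR}.

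In this paper we take the limit $\eps\to0$ for the evolutions generated by the algorithm itself, in a polygon and with a free crack path. We treat isotropic degradation, the volumetric--deviatoric splitting of \cite{AMM} used in \cite{Al}, and antiplane shear. There are three results.

\emph{Cracks grow only from cracks} (Theorem~\ref{t.main}). Consider the evolutions of \cite{Al}, or those obtained by constraining every iteration. Their damaged zones converge in the Hausdorff distance to an increasing family of compact sets $K(t)$ of finite length. Every connected component of $K(t)$ meets the initial crack or a corner with a strong elastic singularity. Outside $K(t)$ the strains converge locally uniformly, and the energy inequality passes to the limit. In particular, a bound on the number of components of the crack, which is an a priori assumption in \cite{Ch,DT}, is a consequence of the algorithm.

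\emph{There is no nucleation} (Theorem~\ref{t.nucl}). Let $\lambda$ be smaller than the singular exponents at the corners. In an initially sound body the damage stays uniformly small for loads up to $c\,\eps^{1/2-\lambda}$, for every variant of the algorithm. If all the exponents exceed $1/2$, the limit is purely elastic for all times, whereas the Francfort--Marigo evolution breaks the body. Up to an arbitrarily small loss in the exponent, this load is the nucleation load found numerically in \cite{T}. For the sharp antiplane model, the local minimality of the uncracked state under weak singularities was proved in \cite{CGP}.

\emph{The algorithm is slow} (Theorem~\ref{t.slow}). Whatever the bounded load, $\eps^{-1+\gamma}$ iterations move no crack in the limit. For an antiplane crack loaded above Griffith's threshold, the converged iteration does spread the damage over a macroscopic distance (Proposition~\ref{p.super}). In that case we obtain an unconditional lower bound on its cost.

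We do not obtain a complete Griffith law. We do not prove that $K(t)$ is traction free, a question that is raised as open in \cite{BRR} already for static critical points. Nor do we prove that $K(t)$ coincides with the jump set, or that Griffith's stability inequality holds along the evolution. Finally, for the inviscid scheme constrained only by the previous time step, in which damage may heal between iterations, we prove the second and third results but not the first.

For global minimizers, closedness of the crack comes from comparison with competitors \cite{DCL}, which is not available here. We use instead Proposition~\ref{p.key}: if the averages of $1-z$ stay small on all Whitney discs of a region, then $1-z$ stays small there in a scale invariant H\"older norm. Its proof uses the reflection argument of Brandt \cite{Br} (see also \cite[Section~3.4]{GT}), which needs only the comparison principle and is therefore compatible with the constraint and the viscosity. A covering argument in the spirit of the boxing inequality \cite{Gu} then produces curves that the damage cannot have crossed.

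\section{Notation and setting}\label{s.setting}

Let $\Om\subset\R^2$ be a bounded connected polygon with Lipschitz boundary, and let $\Sigma$ be the set of its vertices. Consecutive sides may be collinear. The Dirichlet boundary $\partial_D\Om$ is a nonempty union of closed sides, and $H^1_D$ is the space of $H^1$ displacements vanishing on it. We fix a datum $g\in C^1([0,T];C^2(\bOm))$ and set $\Gamma:=\max_t\|g(t)\|_{C^2}^2$.

For $\eps\in(0,1]$ and an arbitrary $\eta=\eta_\eps\in(0,1)$ we take
\[
W(z,E):=h(z)W^+(E)+W^-(E),\qquad h(z):=\eta+(1-\eta)z^2,
\]
in one of the following cases.
\begin{itemize}
\item[(I)] $W^+(E)=\C E:E$ and $W^-=0$, with $\C$ a positive definite elasticity tensor.
\item[(II)] $W^+(E)=\mu|E_d|^2+\frac\kappa2(\tr E)_+^2$ and $W^-(E)=\frac\kappa2(\tr E)_-^2$, where $\mu,\kappa>0$ and $E_d:=E-\frac12(\tr E)\mathbf I$.
\item[(III)] $u$ is scalar, $e(u):=\nabla u$, $W^+(E)=|E|^2$, and $W^-=0$.
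\end{itemize}
In each case $W^++W^-=\C E:E$ for a positive definite $\C$. The stress is
\[
\sigma(z,E):=\tfrac12\partial_EW=\C E-(1-h(z))\,\sigma^+(E),\qquad \sigma^+:=\tfrac12\partial_EW^+ .
\]
The functions $\sigma^+$ and $\sqrt{W^+}$ are Lipschitz, and $|\sigma^+|\le C\sqrt{W^+}$. Unless stated otherwise, constants depend only on $\Om$, $\partial_D\Om$, and $\C$.

We write $\F_\eps=\E_\eps+\D_\eps$ for the two integrals in \eqref{AT}. The \emph{equilibrium} for $z$ at time $t$ is the minimizer $u$ of $\E_\eps(\cdot,z)$ in $g(t)+H^1_D$. It satisfies $\E_\eps(u,z)\le C\Gamma$. We set $\I_\eps(t,z):=\F_\eps(u,z)$, so that $\partial_t\I_\eps(t,z)=\int_\Om\sigma(z,e(u)):e(\dot g(t))\,dx$ is uniformly bounded.

The initial crack is a compact set $K_0\subset\bOm$, possibly empty, with $\HH^1(K_0)<\infty$. We assume that the initial data $z_0=z_0^\eps\in H^1(\Om;[0,1])$ satisfy
\begin{equation}\label{init}
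\sup_\eps\D_\eps(z^\eps_0)<\infty,\qquad 1-z_0^\eps+\dist(\cdot,\Sigma)|\nabla z_0^\eps|\to0\quad\text{uniformly on compact subsets of }\bOm\setminus K_0 .
\end{equation}

\begin{definition}
A \emph{run} of the algorithm is given by a partition $0=t_0<\dots<t_k=T$ with steps $\tau_i$, a viscosity $\delta\ge0$, and numbers $J_i\in\mathbb N\cup\{\infty\}$. Starting from $z_{i,0}:=z_{i-1}$, it performs the $J_i$ \emph{iterations}
\begin{align}
u_{i,j}&:=\argmin\{\F_\eps(u,z_{i,j-1}):u\in g(t_i)+H^1_D\},\label{minu}\\
z_{i,j}&:=\argmin\Big\{\F_\eps(u_{i,j},z)+\frac{\delta}{2\tau_i}\|z-\zeta_{i,j}\|_2^2:z\in H^1(\Om),\ z\le\zeta_{i,j}\Big\}.\label{minz}
\end{align}
Either $\zeta_{i,j}=z_{i-1}$ throughout (\emph{weak constraint}), or $\zeta_{i,j}=z_{i,j-1}$ throughout (\emph{strong constraint}). Then $z_i:=z_{i,J_i}$ if $J_i<\infty$, while $z_i$ is a weak $H^1$ cluster point of $(z_{i,j})_j$ if $J_i=\infty$. The functions $z_0$, $z_{i,j}$, $z_i$, in the order in which they are produced, are the \emph{states} of the run.
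\end{definition}

By truncation, all states take values in $[0,1]$. We will argue by induction along the states. The inequalities involved are stable under $L^2$ convergence, so the cluster points need no separate treatment.

Comparing $z_{i,j}$ with $z_{i,j-1}$ gives $\F_\eps(u_{i,j},z_{i,j})\le\I_\eps(t_i,z_{i-1})$, and hence $\I_\eps(t_i,z_i)\le\I_\eps(t_i,z_{i-1})$. Therefore the interpolant $z(t):=z_i$ for $t\in[t_i,t_{i+1})$ satisfies
\begin{equation}\label{enineq}
\I_\eps(t,z(t))\le\I_\eps(0,z_0)+\int_0^t\partial_t\I_\eps(s,z(s))\,ds\qquad\text{for every }t\in[0,T].
\end{equation}
In particular, there is $\Lambda$, independent of $\eps$ and of the run, such that $\F_\eps(u_{i,j},z_{i,j})\le\Lambda$ and $\D_\eps(z)\le\Lambda$ for every state $z$.

\begin{definition}\label{d.irr}
A function $z$ is \emph{attainable} if for every $\iota>0$ some run has a state $z'$ such that
\[
\|z-z'\|_2\le\iota,\qquad z'\le z''+\iota\quad\text{for all the earlier states $z''$ of that run}.
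\]
An \emph{irreversible evolution} is a non-increasing map $t\mapsto z(t)$ with attainable values that satisfies \eqref{enineq}.
\end{definition}

The set of attainable functions is closed in $L^2$, and $\D_\eps\le\Lambda$ on it. Examples are given in Proposition~\ref{p.examples}.

Set $\Om_r(x):=\Om\cap B_r(x)$. There is $c_\Om\in(0,1)$ such that $B_r(x)$ meets at most one side whenever $x\in\bOm$ and $r\le c_\Om\dist(x,\Sigma)$. We call such a disc \emph{flat}. Scalar functions on $\Om_r(x)$ are then extended to $B_r(x)$ by even reflection. This preserves H\"older norms and changes the averages of nonnegative functions by a factor of at most $2$. We fix $\alpha:=3/4$ and $c_0:=c_\Om/100$, and write
\[
\|f\|_{x,r}:=\sup_{\Om_r(x)}|f|+r^\alpha[f]_{C^{0,\alpha}(\Om_r(x))}.
\]

\begin{lemma}\label{l.schauder}
There is $\theta_1\in(0,1/2)$ with the following property. If $B_r(x)$ is flat, $\|1-z\|_{x,r}\le\theta_1$, and $u$ is an equilibrium for $z$, then
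\[
\|e(u)\|^2_{x,r/2}\le C\Big(\fint_{\Om_r(x)}|e(u)|^2+\Gamma\Big),\qquad
\|W^+(e(u))\|_{x,r/2}\le C\Big(\fint_{\Om_r(x)}W^+(e(u))+\Gamma\Big).
\]
\end{lemma}

\begin{proof}
By covering and scaling we may assume that $D=\Om_r(x)$ is the unit disc, or a unit half-disc centered on a side. Let $b:=1-h(z)$, and let $V$ be the space of fields in $H^1(D)$ vanishing on the circular part of $\partial D$ and on $\partial_D\Om$. Starting from $u^0=0$, let $u^{n+1}\in u+V$ solve
\[
\int_D\C e(u^{n+1}):e(\varphi)=\int_D b\,\sigma^+(e(u^n)):e(\varphi)\qquad\text{for all }\varphi\in V .
\]
For small $\theta_1$ this map is a contraction with fixed point $u$. Hence $u^n\to u$ in $H^1(D)$ and $\|e(u^n)\|_2\le2\|e(u)\|_2$. Put $|F|^*:=\sup_y\rho(y)\|F\|_{y,\rho(y)}$, with $\rho(y):=(1-|y|)/4$. The interior and boundary Schauder estimates for the constant coefficient system, together with Korn's inequality, give
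\[
|e(u^{n+1})|^*\le C\big(\|e(u)\|_2+\sqrt\Gamma\big)+C\theta_1|e(u^n)|^* .
\]
Here we used only that $\sigma^+$ is Lipschitz and vanishes at $0$. If $C\theta_1\le1/2$, the first estimate follows. In cases (I) and (III) it implies the second.

In case (II), let $A^2:=\int_DW^+(e(u))$, and let $2p$ be the mean of $\tr e(u)$. The stress differs from $\frac\kappa2(\tr e(u))\mathbf I$ by at most $CA$ in $L^2(D)$, and it is divergence free. Ne\v cas' inequality therefore gives $\|e(u)-p\mathbf I\|_2\le CA$. Moreover $p\le CA$.

Suppose that $D$ is a half-disc. On a traction free side, we test the equation with a fixed $\varphi\in V$ such that $\int\dive\varphi=1$, and get $|p|\le CA$. On a Dirichlet side, $u-px$ is within $CA$ of a rigid motion in $H^1(D)$. The tangential component of a rigid motion is constant along the side, so $|p|\le C(A+\sqrt\Gamma)$. In these cases, and for a disc with $p\ge0$, the first estimate gives the second.

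If $D$ is a disc and $p<0$, we apply the first part to $u-px$, with $\sigma^+(p\mathbf I+\cdot)$ in place of $\sigma^+$. We conclude because $\sqrt{W^+}$ is Lipschitz and vanishes at $p\mathbf I$.
\end{proof}

The \emph{exponent} $\lambda_v$ of a vertex $v$ is the supremum of the $\lambda\in(0,1]$ for which there is $C$ such that
\begin{equation}\label{decay}
\int_{\Om_\rho(v)}|e(\tilde u)|^2\le C\Big(\frac\rho r\Big)^{2\lambda}\int_{\Om_r(v)}|e(\tilde u)|^2\qquad\text{for }\rho\le r .
\end{equation}
Here $\Om_r(v)$ is any sector, and $\tilde u$ is any $H^1$ solution of $\dive\C e(\tilde u)=0$ in it with homogeneous conditions on the two sides. As in \cite{CGP}, we call $v$ \emph{weak} if $\lambda_v>1/2$, and \emph{strong} otherwise. In antiplane shear and in isotropic elasticity, $v$ is weak if its two sides carry the same type of boundary condition, or if its angle is less than $\pi$ (see \cite{Ni}). The set of \emph{defects} is
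\[
S:=K_0\cup\{v\in\Sigma: v\text{ is strong}\}.
\]

\section{A priori estimates along the algorithm}\label{s.estimates}

From now on we write $w=1-z$, and we also call $w$ a state. To an iteration \eqref{minu}--\eqref{minz} we associate
\[
w:=1-z_{i,j},\qquad \omega:=1-\zeta_{i,j},\qquad \Psi:=\eps(1-\eta)W^+(e(u_{i,j})),\qquad\beta:=\eps\delta/\tau_i .
\]
The obstacle $\omega$ is an earlier state, $u_{i,j}$ is an equilibrium for an earlier state, and $w\ge\omega$. Moreover,
\begin{equation}\label{VI}
\int\eps^2\nabla w\cdot\nabla\varphi+\big(w+\beta(w-\omega)-(1-w)\Psi\big)\varphi\ge0
\end{equation}
for all $\varphi\in H^1\cap L^\infty$ with $w+\varphi\ge\omega$. After reflection, \eqref{VI} also holds in every flat disc $B$, for $\varphi\in H^1_0(B)\cap L^\infty$. Let $L_\eps:=1-\eps^2\Delta$.

\begin{lemma}\label{l.comp}
Every iteration has the following properties.
\begin{itemize}
\item[$(a)$] Let $V$ be $\Om$, a sector $\Om_r(v)$, or a flat disc. Let $\bar w\in H^1(V)\cap L^\infty$ satisfy $L_\eps\bar w\ge\Psi$ weakly, with the Neumann condition on the straight part of $\partial V$, and $\bar w\ge1$ on the circular part. If $\omega\le\bar w$ in $V$, then $w\le\bar w$ in $V$.
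\item[$(b)$] Let $B_\rho(y)$ lie in a flat disc, and let $\rho(\xi,\xi')$ be Cartesian coordinates centered at $y$. Let $B^+:=B_\rho(y)\cap\{\xi>0\}$, let $f^R$ denote the reflection of $f$ across $\{\xi=0\}$, and set $p:=\xi'^2+2\xi-\xi^2$. Suppose that $w\le M$ in $B_\rho(y)$, that $0\le A'\le A$, and that in $B^+$
\[
|\Psi-\Psi^R|\le\Big[\Big(1+\frac{3\eps^2}{16\rho^2}\Big)A+\beta(A-A')\Big]\xi^\alpha,\qquad\omega-\omega^R\le A'\xi^\alpha+Mp .
\]
Then $w-w^R\le A\xi^\alpha+Mp$ in $B^+$.
\end{itemize}
If the conclusion of $(b)$ holds for all $y\in B_\rho(x)$ and all directions, then $\rho^\alpha[w]_{C^{0,\alpha}(B_\rho(x))}\le A+2M$.
\end{lemma}

\begin{proof}
For $(a)$, test \eqref{VI} with $-(w-\bar w)_+$ and subtract the inequality for $\bar w$.

For $(b)$, let $\Phi:=A\xi^\alpha+Mp$, which belongs to $H^1(B^+)$ because $\alpha>1/2$. The polynomial $p$ is harmonic and $p\ge\xi^2+\xi'^2$ in $B^+$. Hence $L_\eps\Phi\ge(1+\frac{3\eps^2}{16\rho^2})A\xi^\alpha$. Moreover, with $f:=w-w^R$, the function $\varphi:=(f-\Phi)_+$ belongs to $H_0^1(B^+)$.

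On $\{\varphi>0\}$ we have $w-\varphi=w^R+\Phi\ge\omega^R+\Phi\ge\omega$. We may thus test the inequality for $w$ with $-\varphi$, and the one for $w^R$ with $\varphi$. Adding them gives
\[
\int_{B^+}\eps^2\nabla f\cdot\nabla\varphi+\big(f+\beta(f-\omega+\omega^R)+\Psi f\big)\varphi\le\int_{B^+}(1-w^R)(\Psi-\Psi^R)\varphi .
\]
On $\{\varphi>0\}$ we have $f=\varphi+\Phi\ge0$ and $f-\omega+\omega^R\ge(A-A')\xi^\alpha$. It follows that $\int\eps^2|\nabla\varphi|^2+\varphi^2\le0$, so $\varphi=0$.

For the last assertion, take two Lebesgue points of $w$ in $B_\rho(x)$ and reflect across their bisector, with $y$ their midpoint. It suffices to note that $p\le2\xi^\alpha$ on $\{\xi'=0\}$.
\end{proof}

Given a compact set $Z$ with $\Sigma\subset Z\subset\bOm$, we set
\[
r(x):=c_0\dist(x,Z),\qquad |w|_Z:=\sup_{x\in\bOm\setminus Z}\|w\|_{x,r(x)} .
\]
The discs $B_{8r(x)}(x)$ are flat, and $r(\cdot)$ varies by a factor of less than $2$ on each of them. Hence $\|w\|_{x,8r(x)}\le C|w|_Z$. The next estimate is the core of the paper. Its constants do not depend on $Z$, $\eps$, $\eta$, or the run, and nothing is assumed on the states inside $Z$.

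\begin{proposition}\label{p.key}
There exist $\theta_*,C_*>0$ with the following property. Let $\theta\le\theta_*$, $\eps\Gamma\le\theta$, and $|w_0|_Z\le\theta$. Suppose that all the states of a run, up to a given one, satisfy
\begin{equation}\label{avg}
\fint_{\Om_{8r(x)}(x)}w\le\theta\qquad\text{for every }x\in\bOm\setminus Z .
\end{equation}
Then they all satisfy $|w|_Z\le C_*\theta$.
\end{proposition}

\begin{proof}
We argue by induction, assuming the conclusion for all the states before the current one. The constants below do not depend on $C_*$. We choose $\theta_*$ last, so small that these earlier states satisfy $\|w\|_{x,8r(x)}\le\theta_1$.

For $x\in\bOm\setminus Z$ write $r=r(x)$, $B_\rho=B_\rho(x)$, and $c(x):=1+\eps^2/r^2$. Let $\chi$ be a cut-off function equal to $1$ on $B_{4r}$ and supported in $B_{8r}$, with $|\Delta\chi|\le Cr^{-2}$. Set $Y_x(w):=\fint_{B_{8r}}\chi w$, so that $Y_x(w)\le2\theta$.

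Steps 1 and 2 concern any iteration up to the current one. With $m(x):=\fint_{B_{4r}}\Psi$, Lemma~\ref{l.schauder} gives
\begin{equation}\label{k1}
\|\Psi\|_{x,2r}\le C(m(x)+\theta).
\end{equation}
Testing \eqref{VI} with $\chi$ and using \eqref{avg}, we obtain
\begin{equation}\label{k2}
\fint_{B_{8r}}\chi(1-w)\Psi\le Cc(x)\theta+\beta Y_x(w-\omega).
\end{equation}

\emph{Step 1: a rough bound on $\Psi$.} The number $X:=\sup_xm(x)/(\beta+c(x))$ is finite, because $m(x)\le Cr^{-2}\|\Psi\|_1$. Applying \eqref{k1} at the points of $\Om_{8r}(x)$, we get $\Psi\le C(X+\theta)(\beta+c(x))$ on $B_{8r}$. We use this to bound the term $\chi w\Psi$ in \eqref{k2}, and find
\[
m(x)\le C\theta(\beta+c(x))+C\theta(X+\theta)(\beta+c(x)).
\]
For small $\theta_*$ it follows that $X\le C\theta$. Hence $\Psi\le C\theta(\beta+c(x))$ on $B_{8r}$.

\emph{Step 2: $\Psi$ is controlled by the increment of $w$.} Since $\omega\le1/2$ on $B_{8r}$, we have $1-w\ge\frac12-(w-\omega)$ there. By \eqref{k2} and Step 1,
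\[
m(x)\le C\big[c(x)\theta+\beta Y_x(w-\omega)+\theta(\beta+c(x))Y_x(w-\omega)\big].
\]
As $0\le Y_x(w-\omega)\le1$, \eqref{k1} yields
\begin{equation}\label{k3}
\|\Psi\|_{x,2r}\le C_1\big[c(x)\theta+\beta(Y_x(w)-Y_x(\omega))\big].
\end{equation}

\emph{Step 3: the H\"older seminorm.} Let $M\le1$ be the supremum over $\bOm\setminus Z$ of all the states up to the current one. Put $A(w):=C_2(\theta+Y_x(w))$, with $C_2\ge6C_1$. Fix $y\in B_r$ and a direction. We claim that all these states satisfy
\[
w-w^R\le A(w)\xi^\alpha+Mp
\]
in the corresponding half of $B_r(y)\subset B_{2r}$. This holds for $w_0$ if $C_2$ is large. By \eqref{k3}, Lemma~\ref{l.comp}$(b)$ applies to each iteration, with $A=A(w)$ and $A'=A(\omega)$. The claim follows by induction. Therefore all these states satisfy
\[
r^\alpha[w]_{C^{0,\alpha}(B_r)}\le C(\theta+M).
\]

\emph{Step 4: the supremum.} For $0<s<1$, Step 3 and \eqref{avg} give
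\[
w(x)\le\fint_{B_{sr}}w+Cs^\alpha(\theta+M)\le Cs^{-2}\theta+Cs^\alpha(\theta+M).
\]
We fix $s$ with $Cs^\alpha\le1/2$ and take the supremum over $x$ and over the states. This gives $M\le C\theta$. By Step 3, $|w|_Z\le C_3\theta$, and we set $C_*:=\max\{C_3,1\}$.
\end{proof}

Near a vertex we will use the following bound.

\begin{lemma}\label{l.corner}
Let $v\in\Sigma$ and $0<\lambda<\lambda_v$. There is $\theta_\lambda\in(0,\theta_1]$ with the following property. Suppose that $\Om_{4r_0}(v)$ is a sector, $Z\cap B_{4r_0}(v)=\{v\}$, and $|1-z|_Z\le\theta_\lambda$. Then every equilibrium $u$ for $z$ satisfies
\[
|e(u)(x)|^2\le C(\lambda,r_0)\,\Gamma\,|x-v|^{2\lambda-2}\qquad\text{in }\Om_{r_0}(v).
\]
\end{lemma}

\begin{proof}
Let $I(r):=\int_{\Om_r(v)}|e(u)|^2$, so that $I(2r_0)\le C\Gamma$. For $r\le2r_0$, let $\tilde u$ be as in \eqref{decay} and equal to $u-g$ on the arc of $\Om_r(v)$. Testing both equations with $u-g-\tilde u$ gives
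\[
\int_{\Om_r(v)}|e(u-\tilde u)|^2\le C\theta_\lambda^2I(r)+C\Gamma r^2 .
\]
For a fixed $\lambda'\in(\lambda,\lambda_v)$ we deduce that $I(\rho)\le C[(\rho/r)^{2\lambda'}+\theta_\lambda^2]I(r)+C\Gamma r^2$ for $\rho\le r$. If $\theta_\lambda$ is small, the iteration lemma \cite[Chapter~III, Lemma~2.1]{Gia} yields $I(\rho)\le C(\lambda,r_0)\Gamma\rho^{2\lambda}$. We conclude by applying Lemma~\ref{l.schauder} in $B_{r(x)}(x)$.
\end{proof}

Two radial functions will serve as barriers. The first is $q:=(1-\Delta)^{-1}|x|^{2\lambda-2}$ on $\R^2$, for $\lambda\in(0,1)$. It is positive, bounded, locally $H^1$, and has bounded gradient away from the origin. The second is built from the modified Bessel function $I_0$. They satisfy
\begin{equation}\label{barriers}
L_\eps\big[\eps^{2\lambda-1}q(x/\eps)\big]=\eps|x|^{2\lambda-2},\qquad L_\eps\big[I_0(|x|/\eps)\big]=0 .
\end{equation}

We close the section by checking that Definition~\ref{d.irr} covers the evolutions mentioned in the Introduction.

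\begin{proposition}\label{p.examples}
For fixed $\eps$, the following are irreversible evolutions:
\begin{itemize}
\item[$(a)$] the interpolants of the runs with the strong constraint, including all runs with $J_i\equiv1$, and all their pointwise in time $L^2$ limits;
\item[$(b)$] under the hypotheses of \cite{Al}, the viscous evolutions of \cite[Theorem~4.1]{Al}, and the vanishing viscosity evolutions of \cite[Theorem~4.2]{Al} composed with any right inverse of their time parametrization.
\end{itemize}
\end{proposition}

\begin{proof}
In $(a)$ the states decrease along the run, so they are attainable. Inequality \eqref{enineq} passes to the limit because equilibria depend continuously on $z$.

In $(b)$, monotonicity and \eqref{enineq} are contained in the cited theorems. The values of a viscous evolution are limits, as $\tau\to0$, of states $z_i$ of runs with the weak constraint, $\tau_i\equiv\tau$, and $\delta>0$ fixed. The values of a vanishing viscosity evolution are limits of those. Since the $z_i$ decrease with $i$, it is enough to prove that
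\begin{equation}\label{noheal}
\sup_{i,j}\|w_{i,j}-w_{i-1}\|_\infty\to0\qquad\text{as }\tau\to0 .
\end{equation}
In this proof constants may depend on $\eps$, $\delta$, and the data. We use three facts from \cite{Al}.
\begin{itemize}
\item The $u_{i,j}$ are bounded in $W^{1,r}$ for some $r>2$ \cite[Lemma~2.7]{Al}.
\item For small $\tau$, $\|z_i-z_{i-1}\|_2\le C\tau$ \cite[Lemma~3.4]{Al}.
\item By hypothesis $z_0$ minimizes $\F_\eps(u_0,\cdot)$ among smaller functions, so $L_\eps w_0\ge0$.
\end{itemize}
By \eqref{VI} at the step $i-1$, we have $L_\eps w_{i-1}\ge-\psi$ weakly. Here $\psi:=\beta(w_{i-1}-w_{i-2})$ is bounded in $L^2$, and $\psi:=0$ if $i=1$.

Let $f:=w_{i,j}-w_{i-1}$ and $l>0$. Testing \eqref{VI} with $-(f-l)_+$ gives
\[
\|(f-l)_+\|_{H^1}^2\le C\int_\Om(\Psi+\psi)(f-l)_+ ,
\]
where $\Psi+\psi$ is bounded in $L^p$ for some $p>1$. Stampacchia's iteration yields $\|f\|_\infty\le l+C|\{f>l\}|^a$ for some $a>0$. Since $\|f\|_2^2\le2\tau\Lambda/\delta$ and $l$ is arbitrary, \eqref{noheal} follows.
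\end{proof}

\section{The sharp interface limit}\label{s.limit}

We start with a covering lemma, in which the dimension two is essential. Given $\theta\in(0,1)$ and $f\in H^1(\Om;[0,1])$, we call $y\in\bOm$ \emph{heavy} for $f$ if $\fint_{\Om_\rho(y)}f>\theta$ for some $\rho>0$. We also set
\[
\nu_f(A):=\int_{A\cap\{f>\theta/4\}}f|\nabla f|\,dx .
\]

\begin{lemma}\label{l.cover}
There is $C_\theta$ with the following property. Let $C_\theta\|f\|_2\le1$ and $A\subset\bOm$, and let $A'$ be the open $C_\theta\|f\|_2$-neighborhood of $A$. Then the heavy points of $A$ can be covered by discs whose radii add up to at most $C_\theta\,\nu_f(A')$.
\end{lemma}

\begin{proof}
By the coarea formula there is $l\in(\theta/4,\theta/2)$ such that the perimeter of $E:=\{f>l\}$ satisfies $P(E;\Om\cap A')\le16\theta^{-2}\nu_f(A')$.

If $y$ is heavy, the density of $E$ in $\Om_\rho(y)$ exceeds $\theta/2$ for some $\rho$. On the other hand $|E|\le16\theta^{-2}\|f\|_2^2$, so this density is less than $\theta/2$ for $\rho\ge C(\theta)\|f\|_2$. Hence it equals $\theta/2$ for some $\rho\le C(\theta)\|f\|_2$. For this $\rho$, the relative isoperimetric inequality in the Lipschitz domain $\Om$ gives $\rho\le C(\theta)P(E;\Om_{C\rho}(y))$. We conclude by applying Vitali's covering lemma to the discs $B_{C\rho}(y)$.
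\end{proof}

The next proposition says that damage cannot cross a layer that contains little surface energy.

\begin{proposition}\label{p.barrier}
There exist $\theta\in(0,1)$ and $c_*>0$, depending only on $\Om$, $\partial_D\Om$, and $\C$, with the following property. Let $z_\eps=1-w_\eps$ be attainable, for a sequence $\eps\to0$. Let $\phi$ be $1$-Lipschitz on $\bOm$ and let $a<b$. Assume that
\[
\{\phi\ge a\}\cap S=\emptyset,\qquad\{a\le\phi\le b\}\cap\Sigma=\emptyset,\qquad\limsup_{\eps\to0}\nu_{w_\eps}(\{a<\phi<b\})<c_*(b-a).
\]
Then $w_\eps\to0$ uniformly on $\{\phi>b\}$, and $w_\eps$ is locally bounded in $C^{0,\alpha}$ on $\{\phi>b\}\setminus\Sigma$.
\end{proposition}

\begin{proof}
Fix $\lambda>1/2$ smaller than the exponents of all the weak vertices. Fix $\theta'\le\theta_*$ such that $C_*\theta'\le\theta_\lambda$ for each of them. We set $\theta:=\theta'/C_4$, with $C_4$ the geometric constant of Step 2, and $c_*:=1/(12C_\theta)$. Throughout, $\eps$ is small and fixed.

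\emph{Step 1: choice of a level set.} Let $I$ be the middle third of $(a,b)$. We have $\|w_\eps\|_2^2\le2\eps\Lambda$. By Lemma~\ref{l.cover}, the heavy points for $w_\eps$ in $\phi^{-1}(I)$ are mapped by $\phi$ into a set of measure at most $|I|/2$.

Take a run and a state $w'$ as in Definition~\ref{d.irr}, with $\iota\le\theta$, and let $f:=|w'-w_\eps|$. Then $\|f\|_2\le\iota$ and $\nu_f(\Om)\le C\iota\sqrt{\Lambda/\eps}$. For small $\iota$, Lemma~\ref{l.cover} therefore provides $s\in I$ such that no point of $\{\phi=s\}$ is heavy for $w_\eps$ or for $f$. Every state $w$ up to $w'$ satisfies $w\le w_\eps+f+\iota$. Hence
\begin{equation}\label{light}
\fint_{\Om_\rho(y)}w\le3\theta\qquad\text{for all }y\in\{\phi=s\}\text{ and }\rho>0 .
\end{equation}
Let $Z:=\{\phi\le s\}\cup\Sigma$. By \eqref{init}, $|w_0|_Z\le\theta'$. We will show that all the states up to $w'$ satisfy \eqref{avg} with $\theta'$.

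\emph{Step 2: discs away from the vertices.} Let $x\notin Z$ and $d:=\dist(x,Z)$. Suppose first that $d=\dist(x,\{\phi\le s\})$. Since $\Om$ is connected and Lipschitz, a path in $\bOm$ of length at most $Cd$ joins $x$ to $\{\phi\le s\}$. It meets $\{\phi=s\}$ at some point $y$. Then $\Om_{8r(x)}(x)\subset\Om_{(C+1)d}(y)$, and \eqref{light} bounds the average in \eqref{avg} by $C_4\theta=\theta'$.

Otherwise $d=|x-v|$ for a vertex $v$, which is weak and lies in $\{\phi>b\}$. Fix $r_0<(b-a)/12$ such that, for all these vertices, $\Om_{4r_0}(v)$ is a sector and $B_{4r_0}(v)$ contains no other vertex. If $d\ge r_0/4$, the average in \eqref{avg} is at most $C\sqrt{\eps\Lambda}/r_0\le\theta'$. If $d<r_0/4$, then $\Om_{8r(x)}(x)\subset\Om_{r_0/2}(v)$, and we use the next step.

\emph{Step 3: the weak vertices.} With $C(\lambda,r_0)$ large, define on $\Om_{r_0}(v)$
\[
\bar w_\eps(x):=C(\lambda,r_0)\,\Gamma\eps^{2\lambda-1}q\Big(\frac{x-v}\eps\Big)+\frac{I_0(|x-v|/\eps)}{I_0(r_0/\eps)}+\sup_{\Om_{r_0}(v)}w_0 .
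\]
Since $\lambda>1/2$, $\bar w_\eps\to0$ uniformly on $\Om_{r_0/2}(v)$. We claim that all the states up to $w'$ are below $\bar w_\eps$, for each of these vertices.

Suppose that this is true before a given iteration. By Step 2, the earlier states satisfy \eqref{avg} with $\theta'$. By Proposition~\ref{p.key} they satisfy $|w|_Z\le\theta_\lambda$. Lemma~\ref{l.corner} and \eqref{barriers} then give $\Psi\le L_\eps\bar w_\eps$ in $\Om_{r_0}(v)$. The function $\bar w_\eps$ is radial, so it satisfies the Neumann condition on the sides. Lemma~\ref{l.comp}$(a)$ shows that the new state is below $\bar w_\eps$, and the claim is proved.

\emph{Step 4: conclusion.} Proposition~\ref{p.key} now gives $|w'|_Z\le C_*\theta'$. On $\{\phi>b\}$ we have $\dist(\cdot,Z)\ge\min\{(b-a)/3,\dist(\cdot,\Sigma)\}$, whatever $s$ is. Letting $\iota\to0$, we obtain the local H\"older bounds for $w_\eps$, uniformly on $\{\phi>b\}$ outside the sectors $\Om_{r_0/2}(v)$. We also obtain $w_\eps\le\bar w_\eps$ in these sectors. Since $w_\eps\to0$ in $L^2$, the convergence is uniform.
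\end{proof}

From now on $\theta$ is the constant of Proposition~\ref{p.barrier}, and $\theta_0:=\theta/4$. Hausdorff convergence to the empty set means that the sets are eventually empty.

\begin{theorem}\label{t.main}
Assume \eqref{init}. Let $z_\eps$ be irreversible evolutions, and let $u_\eps(t)$ be the equilibrium for $z_\eps(t)$ at time $t$. Then there are a subsequence $\eps\to0$, an increasing family of compact sets $K(t)\subset\bOm$, and displacements $u(t)\in H^1_{\rm loc}(\bOm\setminus K(t))$ such that the following holds for every $t\in[0,T]$.
\begin{itemize}
\item[$(a)$] \emph{Convergence}: $z_\eps(t)\to1$ locally uniformly in $\bOm\setminus K(t)$. For every $l\in(0,\theta_0]$,
\[
S\cup\supp\big(1-l-z_\eps(t)\big)_+\to K(t)\qquad\text{in the Hausdorff distance}.
\]
\item[$(b)$] \emph{Connectedness}: every connected component of $K(t)$ meets $S$.
\item[$(c)$] \emph{Finite length}: $\HH^1(K(t)\setminus K_0)\le C\liminf_\eps\D_\eps(z_\eps(t))\le C\Lambda$.
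\item[$(d)$] \emph{Balance of forces}: $e(u_\eps(t))\to e(u(t))$ locally uniformly in $\bOm\setminus(K(t)\cup\Sigma)$, and the stresses converge weakly in $L^2(\Om)$ to $\sigma(t):=\C e(u(t))$. Moreover, $u(t)=g(t)$ on $\partial_D\Om\setminus K(t)$, and $\int_\Om\sigma(t):e(\varphi)=0$ for all $\varphi\in H^1_D$.
\item[$(e)$] \emph{Energy inequality}:
\[
\frac12\int_{\Om\setminus K(t)}\C e(u(t)):e(u(t))+\limsup_{\eps\to0}\D_\eps(z_\eps(t))\le\limsup_{\eps\to0}\I_\eps(0,z_0^\eps)+\int_0^t\!\!\int_\Om\sigma(s):e(\dot g(s))\,dx\,ds .
\]
\end{itemize}
In particular, if $K_0$ has finitely many components, then $K(t)$ is a union of rectifiable continua, whose number is at most the number of components of $S$.
\end{theorem}

\begin{proof}
The compact sets $S\cup\supp(w_\eps(t)-\theta_0)_+$ increase with $t$. By Helly's theorem for such families \cite[Section~6]{DT}, along a subsequence they converge to some $K(t)$ for every $t$. We fix $t$, drop it from the notation, and write $\nu_\eps:=\nu_{w_\eps}$. Every compact set disjoint from $K$ is $\nu_\eps$-null for small $\eps$.

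\emph{Proof of $(a)$.} Let $x\in\bOm\setminus K$. Take $r$ so small that $\overline B_{2r}(x)$ misses $K$ and $\Sigma\setminus\{x\}$. Proposition~\ref{p.barrier}, with $\phi=-|\cdot-x|$, $a=-2r$, and $b=-r$, shows that $w_\eps\to0$ uniformly on $\Om_r(x)$. Consequently the limit set is the same for all $l\le\theta_0$.

\emph{Proof of $(b)$.} Suppose that a component of $K$ misses $S$. Since $K$ and $S$ are compact, it is contained in a compact set $K'\subset K\setminus S$ that is relatively open in $K$. Let $\phi:=-\dist(\cdot,K')$. For small $r$, the set $\{\phi\ge-2r\}$ misses $S$, and $\{-2r\le\phi\le-r\}$ misses $K\cup\Sigma$. By Proposition~\ref{p.barrier}, $w_\eps\to0$ uniformly in a neighborhood of $K'$. This contradicts $K'\subset K\setminus S$.

\emph{Proof of $(c)$.} By Young's inequality, $\nu_\eps(\Om)\le\D_\eps(z_\eps)$. Along a further subsequence, $\nu_\eps$ converges weakly$^*$ to a measure $\nu$ with $\nu(\bOm)\le\liminf\D_\eps(z_\eps)$. Let $x\in K\setminus(K_0\cup\Sigma)$ and $2r<\dist(x,K_0\cup\Sigma)$. If $\nu(\overline B_{2r}(x))<c_*r$, Proposition~\ref{p.barrier} would give $w_\eps\to0$ uniformly on $\Om_r(x)$, which is impossible. Hence
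\[
\nu(\overline B_{2r}(x))\ge c_*r\qquad\text{for all small }r .
\]
By \cite[Theorem~2.56]{AFP}, this implies $\HH^1(K\setminus K_0)\le C\nu(\bOm)$.

\emph{Proof of $(d)$ and $(e)$.} For a strain field $F\in L^2$, let
\[
\mathcal P_\eps(t,F):=\min_{\varphi\in H^1_D}\frac12\int_\Om W(z_\eps(t),F+e(\varphi))\,dx ,
\]
and let $\sigma_\eps(t,F)$ be the stress of the minimizer. The function $\mathcal P_\eps$ is non-increasing in $t$, convex in $F$, and bounded by $C\|F\|_2^2$. Using the same minimizer for $F\pm H$, together with convexity, we get
\begin{equation}\label{C11}
\Big|\mathcal P_\eps(t,F+H)-\mathcal P_\eps(t,F)-\int_\Om\sigma_\eps(t,F):H\Big|\le C\|H\|_2^2 .
\end{equation}
By Helly's theorem and a diagonal argument over a countable dense set of fields, we may assume that $\mathcal P_\eps(t,F)$ converges for all $t$ and $F$. By \eqref{C11}, $\sigma_\eps(t,F)$ then converges weakly in $L^2$. For $F=e(g(t))$ we obtain the weak convergence of the stresses, for every $t$, to a field $\sigma(t)$ orthogonal to $e(H^1_D)$.

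Near each point outside $K(t)\cup\Sigma$, Proposition~\ref{p.barrier} shows that the hypothesis of Lemma~\ref{l.schauder} holds on a small disc independent of $\eps$. Thus $e(u_\eps(t))$ is locally bounded in $C^{0,\alpha}$, and it converges locally uniformly to $\C^{-1}\sigma(t)$. By $(a)$ and Korn's inequality, on each component of $\bOm\setminus K(t)$ the functions $u_\eps(t)$ are bounded in $H^1_{\rm loc}$ up to rigid motions. No rigid motion is needed if the component meets $\partial_D\Om$. Any weak cluster point can be taken as $u(t)$. As $K(t)$ is Lebesgue null, $(d)$ follows.

Finally, $(e)$ follows from \eqref{enineq}. We use Fatou's lemma for the elastic energy and dominated convergence for the work.
\end{proof}

\begin{remark}
We have not determined the best constant in $(c)$. If $u_\eps(t)\to u(t)$ in measure, the usual lower bound for Ambrosio--Tortorelli energies \cite{Iu} gives $\liminf\D_\eps(z_\eps(t))\ge\HH^1(J_{u(t)})$. Then $(e)$ contains Griffith's energy inequality with the exact toughness on the jump set.
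\end{remark}

If $S=\emptyset$, Theorem~\ref{t.main} gives $K(t)=\emptyset$. The next theorem is a quantitative form of this fact, and it holds for every run, including the inviscid ones with the weak constraint.

\begin{theorem}\label{t.nucl}
Let $z_0\equiv1$ and $0<\lambda<\min_{v\in\Sigma}\lambda_v$. There are $c,C>0$, depending only on $\Om$, $\partial_D\Om$, $\C$, and $\lambda$, with the following property. If $\Gamma\eps^{2\lambda-1}\le c$, then every state $z$ of every run satisfies
\[
\|1-z\|_\infty\le C\,\Gamma\eps^{2\lambda-1},\qquad\|e(u-u_{\rm el})\|_2\le C\,\Gamma^{3/2}\eps^{2\lambda-1}.
\]
Here $u$ and $u_{\rm el}$ are the equilibria for $z$ and for $1$ at any given time.
\end{theorem}

\begin{proof}
Take $Z=\Sigma$, and fix $\theta'\le\theta_*$ with $C_*\theta'\le\theta_\lambda$ for all the vertices. Let $\chi_v$ be radial cut-off functions, equal to $1$ near $v$ and supported in disjoint sectors. Set
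\[
\bar w:=C_5\,\Gamma\eps^{2\lambda-1}\Big(C_6+\sum_{v\in\Sigma}\chi_v\,q\Big(\frac{\cdot-v}\eps\Big)\Big).
\]
This function satisfies the Neumann condition on $\partial\Om$. If $C_6$ is large, it absorbs the terms containing derivatives of $\chi_v$, and \eqref{barriers} gives $L_\eps\bar w\ge C_5\,\eps\Gamma\dist(\cdot,\Sigma)^{2\lambda-2}$. We choose $c$ so small that $\bar w\le\theta'$ and $\eps\Gamma\le\theta'$.

Suppose that all the states before a given iteration are below $\bar w$. By Proposition~\ref{p.key} they satisfy $|w|_\Sigma\le\theta_\lambda$. Lemmas~\ref{l.schauder} and~\ref{l.corner} give $\Psi\le C\eps\Gamma\dist(\cdot,\Sigma)^{2\lambda-2}$, with $C$ independent of $C_5$. Taking $C_5\ge C$, Lemma~\ref{l.comp}$(a)$ shows that the new state is below $\bar w$. This proves the first estimate. The second follows by testing the equations for $u$ and $u_{\rm el}$ with $u-u_{\rm el}$.
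\end{proof}

\begin{remark}
Let all the vertices be weak, and let $g(t)=tg_1$, with elastic energy $t^2E_1$ and $E_1>0$. By Theorem~\ref{t.nucl}, as $\eps\to0$ all the runs, and all their time-continuous limits, converge to the elastic solution on every bounded time interval. A Francfort--Marigo evolution, instead, must be cracked once $t^2E_1>\HH^1(\partial_D\Om)$. Hence the convergence theorems of \cite{DF,Gi} fail for alternate minimization, however the time step and the viscosity are chosen in terms of $\eps$.
\end{remark}

\section{The number of iterations}\label{s.iterations}

In this section $(u^m,z^m)$, with $m\ge1$, denotes the result of the $m$-th iteration of a run, counted over all the time steps. We set $z^0:=z_0$, and we let $u^0$ be its equilibrium at $t=0$.

\begin{theorem}\label{t.slow}
Assume \eqref{init} and let $\gamma\in(0,1)$. For each $\eps$ consider an arbitrary run and its first $N\le\eps^{-1+\gamma}$ iterations. Then
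\[
\max_{m\le N}\,(1-z^m)\to0\qquad\text{locally uniformly in }\bOm\setminus(K_0\cup\Sigma).
\]
\end{theorem}

\begin{proof}
Constants may now depend on $\gamma$, $g$, and $\Lambda$.

\emph{Step 1: the increments of the strain.} Let $g^m$ be the datum in the $m$-th iteration, with $g^0:=g(0)$, and let $\tilde u^m:=u^{m-1}+g^m-g^{m-1}$. Let $\pi_m$ be the value of the viscous term of \eqref{minz} at $z^m$, with $\pi_0:=0$. The function $z^{m-1}$ is admissible in the $m$-th iteration, with viscous term $0$ or $\pi_{m-1}$. Since $W(z,E)-h(z)\,\C E:E$ is convex in $E$, we obtain
\[
\F_\eps(u^m,z^m)+\pi_m+c\int_\Om h(z^{m-1})|e(\tilde u^m-u^m)|^2\le\F_\eps(u^{m-1},z^{m-1})+\pi_{m-1}+C\|g^m-g^{m-1}\|_{H^1}.
\]
We sum over $m$ and use the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{incr}
\sum_{m=1}^Na_m\le C\sqrt\eps\,(\sqrt N+1),\qquad\text{where}\quad a_m:=\sqrt\eps\,\|e(u^m-u^{m-1})\|_{L^2(\{z^{m-1}\ge1/2\})}.
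\end{equation}

\emph{Step 2: a moving front.} Fix $s_0>0$, let $\gamma':=\gamma/4$, and let $\vartheta(d):=(\eps/d)^{\gamma'}$. For a large constant $Q$ define
\[
\ell_m:=Q(\eps+\eps^{-\gamma'}a_m),\qquad s_m:=s_{m-1}+4\ell_m,\qquad d_m(x):=\dist(x,K_0\cup\Sigma)-s_m .
\]
We claim that, for small $\eps$ and a suitable $C_0$,
\begin{align}
\sqrt\eps\,\|e(u^m)\|_{x,c_0d}&\le C_0\vartheta(d)&&\text{if }d:=d_{m-1}(x)\ge\ell_m,\tag{A$_m$}\\
\|w^m\|_{x,2c_0d}&\le\theta_1&&\text{if }d:=d_m(x)>0.\tag{B$_m$}
\end{align}
By \eqref{init}, (B$_0$) holds. By Lemma~\ref{l.schauder}, $|e(u^0)|\le C(s_0)$ on $\{d_0>0\}$. Note also that $\vartheta(d)\ge c\,\eps^{\gamma'}\gg\sqrt\eps$ for $d\le\operatorname{diam}\Om$. We assume the claim for all indices less than $m$.

\emph{Step 3: proof of} (A$_m$). Let $B:=\Om_{2c_0d}(x)$. By (B$_{m-1}$) and Lemma~\ref{l.schauder}, which determines $C_0$, it suffices to prove that
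\begin{equation}\label{goal}
\Big(\fint_B\eps|e(u^m)|^2\Big)^{1/2}\le\vartheta(d).
\end{equation}
Fix $Q_1>2$ with $C_0(Q_1-1)^{-\gamma'}\le1/2$. Let $l$ be the largest index in $\{1,\dots,m-1\}$ such that $d_{l-1}(x)\ge Q_1d$, and let $l:=0$ if there is none. Then $d_l(x)<Q_1d$. Since $\ell_m\le d$, it follows that $\sum_{i=l+1}^m\ell_i\le Q_1d$.

On $B$ we have $d_{m-1}>0$, and therefore $z^{i-1}\ge1/2$ for all $i\le m$. Hence, if $Q$ is large,
\[
\Big(\fint_B\eps|e(u^m-u^l)|^2\Big)^{1/2}\le\frac Cd\sum_{i=l+1}^ma_i\le\frac{CQ_1}Q\,\eps^{\gamma'}\le\frac12\vartheta(d).
\]
If $l\ge1$, then on $B$ we have $d_{l-1}\ge4\ell_l$ and $d_{l-1}\ge(Q_1-1)d$. So (A$_l$) gives $\sqrt\eps|e(u^l)|\le\frac12\vartheta(d)$ on $B$. For $l=0$ the same bound holds by Step 2. This proves \eqref{goal}.

\emph{Step 4: proof of} (B$_m$). Let $d_m(x)>0$, and set $D:=d_{m-1}(x)$ and $\rho:=2c_0D$. Then $D\ge4\ell_m\ge4Q\eps$. On $\Om_{4\rho}(x)$ we have $d_{i-1}\ge\max\{\ell_i,D/2\}$ for every $i\le m$. By (A$_i$) and \eqref{init}, for small $\eps$,
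\[
\|w^0\|_{x,4\rho}\le A\quad\text{and}\quad\|\Psi^i\|_{x,4\rho}\le A\quad\text{for all }i\le m,\qquad\text{where }A:=CQ^{-2\gamma'} .
\]
We apply Lemma~\ref{l.comp}$(a)$ inductively in $B_{4\rho}(x)$, with $\bar w=A+I_0(|\cdot-x|/\eps)/I_0(4\rho/\eps)$. It gives $w^i\le M:=A+Ce^{-cQ}$ in $B_{2\rho}(x)$, for all $i\le m$. We then apply Lemma~\ref{l.comp}$(b)$ inductively, with $A'=A$, in the discs $B_\rho(y)$ with $y\in B_\rho(x)$. It gives $\|w^m\|_{x,\rho}\le A+3M$, which is at most $\theta_1$ if $Q$ is large. Since $d_m(x)\le D$, this proves (B$_m$).

\emph{Step 5: conclusion.} By \eqref{incr} and $N\le\eps^{-1+\gamma}$,
\[
s_N-s_0\le C\big(N\eps+\eps^{1/2-\gamma'}(\sqrt N+1)\big)\le C\eps^{\gamma/4}\to0 .
\]
Thus (B$_m$) gives local H\"older bounds on $\{\dist(\cdot,K_0\cup\Sigma)\ge2s_0\}$, uniformly in $m$ and $\eps$. Since $\|w^m\|_2^2\le2\eps\Lambda$ and $s_0$ is arbitrary, the theorem follows.
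\end{proof}

We finally show that cracks do move if the iteration is continued, so that Theorem~\ref{t.slow} is a true lower bound on the cost of the original algorithm of \cite{BFM}, with the weak constraint. Consider case (III), with $\eta_\eps=o(\eps)$ and
\[
K_0=[-l,0]\times\{0\}\subset\Om,\qquad z_0^\eps=1-\exp\big(-(\dist(\cdot,K_0)-\sqrt{\eta_\eps\eps}\,)_+/\eps\big).
\]
We perform a single time step, with $\delta=0$, the weak constraint, and $J_1=\infty$. Let $\bar u$ minimize $\int_{\Om\setminus K_0}|\nabla u|^2$ with datum $g(t_1)$. The energy release rate at the origin is
\[
G=\int_{\Om\setminus K_0}\partial_1\bar u\,\nabla\bar u\cdot\nabla\chi-\tfrac12|\nabla\bar u|^2\partial_1\chi\,dx ,
\]
where $\chi\in C_c^\infty(\Om\cap\{x_1>-l\};[0,1])$ equals $1$ near $0$. Griffith's threshold is $G=1$.

\begin{proposition}\label{p.super}
If $G>1$, there is $\rho_0>0$ such that, for small $\eps$, every cluster point $z_\eps$ of the iterates is less than $1/2$ on a non-null subset of $\{\dist(\cdot,K_0\cup\Sigma)\ge\rho_0\}$. Consequently, for every $\gamma\in(0,1)$ and small $\eps$, all of the first $\eps^{-1+\gamma}$ iterates are at $L^\infty$ distance at least $1/4$ from $z_\eps$.
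\end{proposition}

\begin{proof}
Let $u_\eps$ be the equilibrium for $z_\eps$. Then $z_\eps$ minimizes $\F_\eps(u_\eps,\cdot)$ under the constraint $z\le z_0^\eps$; see \cite[Proposition~3.2]{Al}, whose proof does not use $\delta>0$. Cutting off the bounded function $\bar u$ inside $\{z_0^\eps=0\}$, we find
\begin{equation}\label{upper}
\limsup_{\eps\to0}\F_\eps(u_\eps,z_\eps)\le\limsup_{\eps\to0}\I_\eps(t_1,z_0^\eps)\le\frac12\int_{\Om\setminus K_0}|\nabla\bar u|^2+l .
\end{equation}

Suppose that the first assertion fails. Then, along a sequence, $z_\eps\ge1/2$ eventually on every compact set disjoint from $K_0\cup\Sigma$. The $u_\eps$ are uniformly bounded. Up to a subsequence, $\sqrt{h(z_\eps)}\nabla u_\eps\rightharpoonup\nabla u$ in $L^2$, where $u\in H^1(\Om\setminus K_0)$ is a competitor for $\bar u$.

Moreover, $w_\eps=1$ near $K_0$ and $w_\eps\to0$ in $L^2$. Hence $\liminf\int w_\eps|\partial_2w_\eps|\ge|I|$ over every thin rectangle around a subinterval $I$ of $K_0$. Comparing these two lower bounds with \eqref{upper}, we conclude that
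\begin{itemize}
\item $\sqrt{h(z_\eps)}\nabla u_\eps\to\nabla\bar u$ strongly in $L^2$;
\item $\eps\int|\partial_1w_\eps|^2\to0$;
\item the densities of $\D_\eps(z_\eps)$ converge weakly$^*$ to $\HH^1$ restricted to $K_0$.
\end{itemize}

Fix $\eps$. For small $s>0$, let $u^s$ and $z^s$ be the compositions of $u_\eps$ and $z_\eps$ with the inverse of $x\mapsto x+s\chi(x)e_1$. The function $z_0^\eps$ is non-decreasing in $x_1$ on $\{x_1>-l\}$, so $z^s\le z_0^\eps$. By separate minimality,
\[
\F_\eps(u^s,z^s)-\F_\eps(u_\eps,z_\eps)\ge\frac12\int_\Om\big(h(z^s)-h(z_\eps)\big)\big(|\nabla u^s|^2-|\nabla u_\eps|^2\big).
\]
The coefficient $h(z_\eps)\ge\eta$ belongs to $H^1\cap L^\infty\subset VMO$, so $\nabla u_\eps\in L^4_{\rm loc}$ by \cite{DiF}. Since $\|z^s-z_\eps\|_2=O(s)$, the right-hand side is $o(s)$. Differentiating the left-hand side at $s=0$ gives
\[
\int_\Om\frac12\Big(h(z_\eps)|\nabla u_\eps|^2+\eps|\nabla w_\eps|^2+\frac{w_\eps^2}\eps\Big)\partial_1\chi-\big(h(z_\eps)\partial_1u_\eps\nabla u_\eps+\eps\,\partial_1w_\eps\nabla w_\eps\big)\cdot\nabla\chi\ \ge0 .
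\]
As $\eps\to0$ we obtain $-G+\int_{K_0}\partial_1\chi\,d\HH^1=1-G\ge0$, a contradiction. The last assertion follows from Theorem~\ref{t.slow}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Al} S.~Almi, \emph{Irreversibility and alternate minimization in phase field fracture: a viscosity approach}, arXiv:1909.12092.
\bibitem{ABN} S.~Almi, S.~Belz, and M.~Negri, \emph{Convergence of discrete and continuous unilateral flows for Ambrosio--Tortorelli energies and application to mechanics}, ESAIM Math. Model. Numer. Anal., 53 (2019), 659--699.
\bibitem{AN} S.~Almi and M.~Negri, \emph{Analysis of staggered evolutions for nonlinear energies in phase field fracture}, Arch. Ration. Mech. Anal., 236 (2020), 189--252.
\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.
\bibitem{AMM} H.~Amor, J.-J.~Marigo, and C.~Maurini, \emph{Regularized formulation of the variational brittle fracture with unilateral contact: numerical experiments}, J. Mech. Phys. Solids, 57 (2009), 1209--1229.
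\bibitem{BM} J.-F.~Babadjian and V.~Millot, \emph{Unilateral gradient flow of the Ambrosio--Tortorelli functional by minimizing movements}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 31 (2014), 779--822.
\bibitem{BMR} J.-F.~Babadjian, V.~Millot, and R.~Rodiac, \emph{On the convergence of critical points of the Ambrosio--Tortorelli functional}, arXiv:2210.03533.
\bibitem{BRR} J.-F.~Babadjian, M.~Rakovsky, and R.~Rodiac, \emph{Critical points of the two-dimensional Ambrosio--Tortorelli functional with convergence of the phase-field energy}, arXiv:2601.10875.
\bibitem{B} B.~Bourdin, \emph{Numerical implementation of the variational formulation for quasi-static brittle fracture}, Interfaces Free Bound., 9 (2007), 411--430.
\bibitem{BFM} B.~Bourdin, G.~A.~Francfort, and J.-J.~Marigo, \emph{Numerical experiments in revisited brittle fracture}, J. Mech. Phys. Solids, 48 (2000), 797--826.
\bibitem{Br} A.~Brandt, \emph{Interior estimates for second-order elliptic differential (or finite-difference) equations via the maximum principle}, Israel J. Math., 7 (1969), 95--121.
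\bibitem{Ch} A.~Chambolle, \emph{A density result in two-dimensional linearized elasticity, and applications}, Arch. Ration. Mech. Anal., 167 (2003), 211--233.
\bibitem{CGP} A.~Chambolle, A.~Giacomini, and M.~Ponsiglione, \emph{Crack initiation in brittle materials}, Arch. Ration. Mech. Anal., 188 (2008), 309--349.
\bibitem{DT} G.~Dal Maso and R.~Toader, \emph{A model for the quasi-static growth of brittle fractures: existence and approximation results}, Arch. Ration. Mech. Anal., 162 (2002), 101--135.
\bibitem{DCL} E.~De Giorgi, M.~Carriero, and A.~Leaci, \emph{Existence theorem for a minimum problem with free discontinuity set}, Arch. Rational Mech. Anal., 108 (1989), 195--218.
\bibitem{DiF} G.~Di Fazio, \emph{$L^p$ estimates for divergence form elliptic equations with discontinuous coefficients}, Boll. Un. Mat. Ital. A (7), 10 (1996), 409--420.
\bibitem{DF} B.~D.~Duong and M.~Friedrich, \emph{Ambrosio--Tortorelli approximation of quasi-static crack evolution in planar linearized elasticity}, arXiv:2612.22479.
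\bibitem{FLS} G.~A.~Francfort, N.~Q.~Le, and S.~Serfaty, \emph{Critical points of Ambrosio--Tortorelli converge to critical points of Mumford--Shah in the one-dimensional Dirichlet case}, ESAIM Control Optim. Calc. Var., 15 (2009), 576--598.
\bibitem{FM} G.~A.~Francfort and J.-J.~Marigo, \emph{Revisiting brittle fracture as an energy minimization problem}, J. Mech. Phys. Solids, 46 (1998), 1319--1342.
\bibitem{Gi} A.~Giacomini, \emph{Ambrosio--Tortorelli approximation of quasi-static evolution of brittle fractures}, Calc. Var. Partial Differential Equations, 22 (2005), 129--172.
\bibitem{Gia} M.~Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton University Press, 1983.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem{Gu} W.~Gustin, \emph{Boxing inequalities}, J. Math. Mech., 9 (1960), 229--239.
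\bibitem{Iu} F.~Iurlano, \emph{A density result for GSBD and its application to the approximation of brittle fracture energies}, Calc. Var. Partial Differential Equations, 51 (2014), 315--342.
\bibitem{KN} D.~Knees and M.~Negri, \emph{Convergence of alternate minimization schemes for phase-field fracture and damage}, Math. Models Methods Appl. Sci., 27 (2017), 1743--1794.
\bibitem{MN} E.~Maggiorelli and M.~Negri, \emph{Energy release and Griffith's criterion for phase-field fracture}, ESAIM Control Optim. Calc. Var., 32 (2026), Paper No.~12.
\bibitem{N13} M.~Negri, \emph{From phase-field to sharp cracks: convergence of quasi-static evolutions in a special setting}, Appl. Math. Lett., 26 (2013), 219--224.
\bibitem{N19} M.~Negri, \emph{A unilateral $L^2$-gradient flow and its quasi-static limit in phase-field fracture by an alternate minimizing movement}, Adv. Calc. Var., 12 (2019), 1--29.
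\bibitem{Ni} S.~Nicaise, \emph{About the Lam\'e system in a polygonal or a polyhedral domain and a coupled problem between the Lam\'e system and the plate equation. I}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4), 19 (1992), 327--361.
\bibitem{T} E.~Tann\'e, T.~Li, B.~Bourdin, J.-J.~Marigo, and C.~Maurini, \emph{Crack nucleation in variational phase-field models of brittle fracture}, J. Mech. Phys. Solids, 110 (2018), 80--99.
\end{thebibliography}

\end{document}
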